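# A short proof of the regularity theorems for multiple valued Jacobi fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stuvard proved that a $Q$-valued Jacobi field on a minimal submanifold splits into $Q$ classical Jacobi fields away from a closed set of codimension at least two. We give a short proof of this theorem and of the existence, Hölder continuity and two-dimensional uniqueness results that accompany it. No regularity theory for Dir-minimizing functions is assumed. Almgren's Hölder and dimension estimates for those functions are recovered as the flat case.

## 1. Introduction

Near a minimal submanifold of multiplicity one, the area functional is governed by the Jacobi operator, whose kernel Allard and Almgren [AA81] used to prove uniqueness of certain tangent cones. When the multiplicity is $Q>1$, nearby surfaces can branch and the linearized problem becomes multivalued. Over a plane it leads to the Dir-minimizing $Q$-valued functions of Almgren [Alm00], who showed that they are Hölder continuous and that their singular sets have codimension at least two.

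De Lellis and Spadaro [DLS11] gave the now standard account of that theory. Halavati and Spolaor [HS25] later replaced its frequency function by a Carleman estimate, keeping the continuity theorem and the dimension reduction of [DLS11]. Lee [Lee26] has recently obtained Hölder continuity from stationarity alone, by a much more involved argument.

The theory over a curved minimal submanifold is due to Stuvard [Stu19]. His proofs start from the regularity theorems of the flat case, including the dimension bound, and transfer them by perturbation and blow-up. The aim of this note is to treat the curved and flat cases together, assuming only the basic Sobolev calculus of $Q$-valued maps.

### 1.1. Main results

Let $\Sigma^m$ be a compact minimal submanifold of a closed Riemannian manifold $\mathcal M^{m+k}\subset\mathbb R^d$, both of class $C^{3,\beta}$, and let $\Omega\subset\Sigma\setminus\partial\Sigma$ be open. Denote by $\Gamma_Q^{1,2}(\mathcal N\Omega)$ the set of maps $N=\sum_\ell[\![N^\ell]\!]\in W^{1,2}(\Omega,\mathcal A_Q(\mathbb R^d))$ whose values lie almost everywhere in the normal bundle $\mathcal N\Sigma$ of $\Sigma$ in $\mathcal M$. The second variation of area is
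$$
\operatorname{Jac}(N,\Omega)=\int_\Omega\sum_{\ell=1}^Q\Big(|\nabla^\perp N^\ell|^2-|A\cdot N^\ell|^2-\mathcal R(N^\ell,N^\ell)\Big).
$$
Here $A$ is the second fundamental form of $\Sigma$ in $\mathcal M$, and $\mathcal R(\nu,\nu)$ is the trace over $T\Sigma$ of $\langle R(\nu,\cdot)\cdot,\nu\rangle$, where $R$ is the curvature of $\mathcal M$.

**Definition 1.1.** A *Jacobi $Q$-field* is a minimizer of $\operatorname{Jac}(\cdot,\Omega)$ in $\Gamma_Q^{1,2}(\mathcal N\Omega)$ for its own boundary values.

The four theorems below are Stuvard's. The principal one is Theorem 1.5.

**Theorem 1.2 (Conditional existence).** *Let $\Omega$ have Lipschitz boundary, and suppose that $Q[\![0]\!]$ is the unique minimizer of $\operatorname{Jac}$ with zero boundary values. Then every $g\in\Gamma_Q^{1,2}(\mathcal N\Omega)$ has the same trace as some Jacobi $Q$-field.*

In [Stu19] the boundary is assumed to be $C^2$ and the trace of $g$ to be $W^{1,2}$. We need neither assumption.

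**Theorem 1.3 (Regularity).** *There is $\alpha=\alpha(m,Q)\in(0,1)$ such that all Jacobi $Q$-fields are locally $\alpha$-Hölder continuous.*

**Definition 1.4.** A point is *regular* for $N$ if, on some neighborhood of it, $N=\sum_\ell[\![N^\ell]\!]$ for classical Jacobi fields $N^\ell$, any two of which agree either everywhere or nowhere. The remaining points of $\Omega$ form $\operatorname{sing}(N)$.

**Theorem 1.5 (Estimate of the singular set).** *For every Jacobi $Q$-field $N$, the set $\operatorname{sing}(N)$ is relatively closed in $\Omega$. It is at most countable when $m=2$, and has Hausdorff dimension at most $m-2$ when $m\ge3$.*

Subtracting from $N$ the average $\boldsymbol\eta\circ N$ of its values gives another Jacobi $Q$-field (Lemma 6.1). Tangent maps are taken after this subtraction.

**Theorem 1.6 (Uniqueness of tangent maps).** *Let $m=2$ and let $N$ be a Jacobi $Q$-field with $\boldsymbol\eta\circ N=0$. Suppose that $N(p)=Q[\![0]\!]$ and that $N$ does not vanish identically near $p$. Then, as $r\downarrow0$, the maps $z\mapsto r^{m/2}N(\exp_p rz)/\|N\|_{L^2(\mathbf B_r(p))}$ converge locally uniformly to a non-trivial homogeneous Dir-minimizer $T_p\Sigma\to\mathcal A_Q(T_p^\perp\Sigma)$.*

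We keep Almgren's outline: prove continuity, subtract the average, blow up, and induct on $Q$. Four changes make it short.

1. **An explicit interpolation between $Q$-points** (Lemma 2.1) replaces the Luckhaus lemma and its cubical decompositions. It minimizes the functional used in sum-of-norms clustering (see [JVZ20]). The observation that the sum of pairwise distances makes close points merge is taken from Kovalev's retractions of finite subset spaces [Kov16].

2. **Two explicit competitors** prove the energy comparison behind Hölder continuity (Lemma 4.1). This comparison is [DLS11, Proposition 3.10], which [Stu19] quotes. Our proof needs no maximum principle, decomposition of minimizers or induction. The second competitor adapts the classical use of convex functions to rule out $0$-homogeneous harmonic maps (cf. [SU82]).

3. **A frequency built from solid integrals and the full Jacobi integrand** is almost monotone by one computation. It replaces the two monotonicity theorems, the dichotomy and the special Poincaré inequalities of [Stu19]. Its weight comes from the work of Kukavica [Kuk00] and Zhu [Zhu16] on unique continuation; see also [Dav25]. A related smoothed frequency appears in [DLS16].

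4. **A single blow-up** suffices if it is taken where many nearby points have almost the same frequency. This is the principle of Almgren's stratification (cf. [Whi97]). The limit depends on one variable and is excluded directly, so we need neither iterated blow-ups nor the flat dimension bound.

Section 2 fixes notation and constructs the interpolation. Section 3 proves Theorem 1.2 and Section 4 proves Theorem 1.3. The frequency is studied in Section 5 and the blow-up in Section 6, and Section 7 completes the proof of Theorem 1.5. Section 8 proves Theorem 1.6. Sections 3 and 8 are not needed for Theorem 1.5.

## 2. Notation and preliminaries

### 2.1. The geometric setting

Outside Section 3 all arguments are local. Fix a small coordinate neighborhood $U\Subset\Omega$ and an orthonormal frame of $\mathcal N\Sigma$ near $\overline U$. Sections become maps $u:U\to\mathcal A_Q:=\mathcal A_Q(\mathbb R^k)$, and
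$$
\operatorname{Jac}(u)=\int L(u),\qquad L(u)=|\nabla u|^2-V(u,u),\qquad \nabla u=Du+\omega u .
$$
Here $\omega$ is a one-form with values in skew matrices, $V$ is a symmetric bilinear form, and both are $C^{1,\beta}$. Linear operations act on each sheet $u^\ell$, and quadratic expressions are summed over $\ell$.

A *minimizer* is a $W^{1,2}_{\rm loc}$ map that minimizes $\operatorname{Jac}$ for its own trace on every Lipschitz open set compactly contained in $U$. Jacobi $Q$-fields are minimizers. The *flat case* is the Euclidean one with $\omega=0$ and $V=0$. Its minimizers are the Dir-minimizers, where $\operatorname{Dir}(u,B)=\int_B|Du|^2$.

We write $\mathbf B_r(p)$ for geodesic balls and $B_r(y)$, or $B_r$ if $y=0$, for Euclidean ones. If $\mathbf d$ is the distance from $p$ and $X=\frac12\operatorname{grad}\mathbf d^2$, then
$$
|X|=\mathbf d,\qquad \nabla^\Sigma X=\mathrm{Id}+O(\mathbf d^2). \tag{2.1}
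$$
In normal coordinates at $p$ the metric is Euclidean up to $O(\mathbf d^2)$. Geodesic radii are always smaller than some $r_0\le1$. Unless otherwise stated, $r_0$ and the constants in $C$ and $O(\cdot)$ are independent of $u$ and locally uniform in $p$.

### 2.2. Multiple valued functions

The space $\mathcal A_Q$ consists of the unordered $Q$-tuples $T=\sum_\ell[\![p_\ell]\!]$, with distance
$$
\mathcal G\Big(\sum_\ell[\![p_\ell]\!],\sum_\ell[\![p'_\ell]\!]\Big)^2=\min_{\pi}\sum_\ell|p_\ell-p'_{\pi(\ell)}|^2 ,
$$
where $\pi$ ranges over permutations. We set $|T|=\mathcal G(T,Q[\![0]\!])$ and $\boldsymbol\eta(T)=Q^{-1}\sum_\ell p_\ell$. A map $u$ is $W^{1,2}$ if the functions $\mathcal G(u,T)$ are $W^{1,2}$ and their gradients have a common $L^2$ majorant. We use the following facts from [DLS11], none of which concerns minimizers.

* **(P1)** A $W^{1,2}$ map is approximately differentiable almost everywhere, $|Du|^2=\sum_\ell|Du^\ell|^2$, and the usual chain rules hold sheet by sheet [DLS11, §§2.2–2.3].
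* **(P2)** On a bounded Lipschitz domain, a sequence bounded in $W^{1,2}$ has a subsequence converging in $L^2$ to a $W^{1,2}$ map. Along it $\operatorname{Dir}$ is lower semicontinuous, and a common trace passes to the limit [DLS11, §§2.2–2.3].
* **(P3)** A $W^{1,2}$ map on a compact interval equals $\sum_\ell[\![u^\ell]\!]$ for some single-valued $W^{1,2}$ functions $u^\ell$, called a *selection* [DLS11, Proposition 1.2].

For a dense sequence $T_i$ we have $\mathcal G(S,S')=\sup_i|\mathcal G(S,T_i)-\mathcal G(S',T_i)|$, and $|D\mathcal G(u,T_i)|\le|Du|$. Hence pointwise estimates for scalar Sobolev functions pass to $Q$-valued maps with the same constants. This gives Morrey's Dirichlet growth lemma and the characterization of $W^{1,2}$ by absolute continuity on lines.

It also gives, for $\varphi\in W^{1,2}(\mathbb S^{m-1},\mathcal A_Q)$ with $m\ge2$ and almost all $x,y$,
$$
\mathcal G(\varphi(x),\varphi(y))\le C(m)\big(h(x)+h(y)\big),\qquad h(x)=\int_{\mathbb S^{m-1}}\frac{|D\varphi(z)|}{|x-z|^{m-2}}\,dz .
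$$
The kernel belongs to $L^{m/(m-1)}$. Take $T=\varphi(y)$, where $h(y)$ is at most the mean of $h$. Young's inequality yields
$$
\|\mathcal G(\varphi,T)\|_{L^2}\le C(m)\|D\varphi\|_{L^q},\qquad \frac1q=\frac12+\frac1m. \tag{2.2}
$$

### 2.3. Interpolation between $Q$-points

**Lemma 2.1.** *There is a map $\Psi:\mathcal A_Q\times\mathcal A_Q\times[0,1]\to\mathcal A_Q$ with $\Psi(S,T,0)=S$, $\Psi(S,T,1)=T$ and*
$$
\mathcal G\big(\Psi(S,T,t),\Psi(S',T',t')\big)\le C(Q)\big(\mathcal G(S,S')+\mathcal G(T,T')+|t-t'|\,\mathcal G(S,T)\big).
$$
*Consequently, if $u,v\in W^{1,2}$ and $\chi$ is Lipschitz with values in $[0,1]$, then $w=\Psi(u,v,\chi)$ is $W^{1,2}$ and*
$$
|Dw|\le C(m,Q)\big(|Du|+|Dv|+|D\chi|\,\mathcal G(u,v)\big). \tag{2.3}
$$

*Proof.* On $(\mathbb R^k)^{2Q}$ consider the convex function $E(z)=\sum_{a<b}|z_a-z_b|$. For $\delta\ge0$, let $P_\delta(y)$ be the unique minimum point of $z\mapsto\frac12|z-y|^2+\delta E(z)$. At $z=P_\delta(y)$ we have $y-z=\delta\xi$ for a subgradient $\xi$ of $E$. Explicitly, $\xi_a=\sum_{b\ne a}n_{ab}$, where $n_{ab}=-n_{ba}$ is a subgradient of the norm at $z_a-z_b$. In particular $|\xi|\le C(Q)$.

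If $z'=P_{\delta'}(y')$, then $z-z'=y-y'-\delta(\xi-\xi')-(\delta-\delta')\xi'$. Subgradients are monotone, so $\langle\xi-\xi',z-z'\rangle\ge0$. Pairing with $z-z'$ gives
$$
|P_\delta(y)-P_{\delta'}(y')|\le|y-y'|+C(Q)|\delta-\delta'|. \tag{2.4}
$$

Next suppose $z_a\neq z_b$, so that $n_{ab}=(z_a-z_b)/|z_a-z_b|$. Monotonicity gives $\langle n_{ac}-n_{bc},n_{ab}\rangle\ge0$ for $c\ne a,b$. Therefore $\langle y_a-y_b,n_{ab}\rangle\ge|z_a-z_b|+2\delta>2\delta$. In other words,
$$
|y_a-y_b|\le2\delta\quad\Longrightarrow\quad z_a=z_b. \tag{2.5}
$$

Now let $y$ list the points of $S$ and then those of $T$. Let $S_\delta$ consist of the first $Q$ entries of $P_\delta(y)$, and $T_\delta$ of the last $Q$. They do not depend on the listing, because $P_\delta$ commutes with permutations. Put $\rho=\mathcal G(S,T)$. Applying (2.5) to the pairs of an optimal matching shows that $S_{\rho/2}=T_{\rho/2}$. We may thus define
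$$
\Psi(S,T,t)=S_{t\rho}\quad\text{for }t\le\tfrac12,\qquad \Psi(S,T,t)=T_{(1-t)\rho}\quad\text{for }t\ge\tfrac12 .
$$
The required estimate follows from (2.4) by changing first $t$, passing through $\frac12$ if necessary, and then $(S,T)$. Applying it along almost every coordinate line gives (2.3). ∎

## 3. Existence: proof of Theorem 1.2

Let $\mathbf p$ be the orthogonal projection of $\mathbb R^d$ onto $\mathcal N\Sigma$. Differentiating $N=\mathbf pN$ gives the orthogonal decomposition $DN=\nabla^\perp N+(D\mathbf p)N$. Hence $\operatorname{Jac}(N)$ differs from $\operatorname{Dir}(N)$ by the integral of a bounded quadratic form in $N$. It follows that $\operatorname{Jac}$ is lower semicontinuous along the sequences in (P2), and that
$$
\operatorname{Dir}(N)\le\operatorname{Jac}(N)+C\|N\|_{L^2}^2. \tag{3.1}
$$

Take a minimizing sequence $N_j$ with the trace of $g$ and $\operatorname{Jac}(N_j)\le\operatorname{Jac}(g)$. Suppose that $\lambda_j=\|N_j\|_{L^2}\to\infty$ along a subsequence. Then $\operatorname{Jac}(N_j/\lambda_j)\le\lambda_j^{-2}\operatorname{Jac}(g)\to0$. By (3.1) and (P2), a subsequence of $N_j/\lambda_j$ converges to a section $w$ with $\|w\|_{L^2}=1$ and $\operatorname{Jac}(w)\le0$.

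The scalar functions $|N_j|/\lambda_j$ converge weakly in $W^{1,2}$ to $|w|$, and their traces $|g|/\lambda_j$ tend to zero. So $w$ has zero trace, which contradicts the hypothesis. Thus $N_j$ is bounded in $L^2$, and by (3.1) in $W^{1,2}$. Any limit provided by (P2) is a minimizer. ∎

## 4. Hölder regularity: proof of Theorem 1.3

For $m=1$ the theorem follows from (P3). From now on $m\ge2$.

**Lemma 4.1.** *There is $\alpha=\alpha(m,Q)\in(0,\frac14]$ such that every $\varphi\in W^{1,2}(\mathbb S^{m-1},\mathcal A_Q)$ is the trace of some $w\in W^{1,2}(B_1,\mathcal A_Q)$ with*
$$
(m-2+2\alpha)\operatorname{Dir}(w,B_1)\le\operatorname{Dir}(\varphi,\mathbb S^{m-1}).
$$

*Proof.* Here all constants depend only on $m$ and $Q$. We may assume $\operatorname{Dir}(\varphi)=1$. Take $T=\sum_i[\![p_i]\!]$ as in (2.2), and set $G=\mathcal G(\varphi,T)$ and $\sigma=\|G\|_{L^2}$. Then $0<\sigma\le C$.

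*Step 1: interpolation to a constant.* With $\tau=\min\{\sigma,\frac12\}$, put
$$
w(r\theta)=\Psi\big(\varphi(\theta),T,\min\{(1-r)/\tau,1\}\big).
$$
By (2.3), $\operatorname{Dir}(w)\le C(\tau+\sigma^2/\tau)\le C_1\sigma$. This proves the lemma if $m=2$ or if $C_1\sigma\le1/m$. Assume therefore that $m\ge3$ and $\sigma>1/(mC_1)$.

*Step 2: some energy lies near $T$.* Let $\kappa=\int(1+G^2)^{-3/2}|D\varphi|^2$. The set $\{G>R\}$ has measure at most $\sigma^2/R^2$. Apply Hölder's inequality to the right side of (2.2), separately on this set and on its complement:
$$
\sigma\le C(\sigma/R)^{2/m}+C(1+R^2)^{3/4}\kappa^{1/2}.
$$
Choosing $R$ large gives $\kappa\ge c(m,Q)>0$.

*Step 3: contraction of the cone.* Let $\Theta$ be the gradient of the convex function $y\mapsto\sum_i(1+|y-p_i|^2)^{1/2}$ on $\mathbb R^k$. Then $|\Theta|\le Q$ and $0\le D\Theta\le Q\,\mathrm{Id}$. Each $\varphi^\ell$ is within distance $G$ of some $p_i$, so $D\Theta(\varphi^\ell)\ge(1+G^2)^{-3/2}\mathrm{Id}$. For $t>0$ put
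$$
w(r\theta)=\sum_\ell\big[\!\big[\varphi^\ell(\theta)-t(1-r)\Theta(\varphi^\ell(\theta))\big]\!\big].
$$
In polar coordinates,
$$
\begin{aligned}
\operatorname{Dir}(w)&\le\int_0^1\big(1-2t(1-r)\kappa\big)r^{m-3}\,dr+Ct^2\\
&=\frac1{m-2}-\frac{2t\kappa}{(m-1)(m-2)}+Ct^2 .
\end{aligned}
$$
For a small $t=t(m,Q)$ this is at most $\frac1{m-2}-c'$, with $c'=c'(m,Q)>0$. ∎

**Lemma 4.2 (Almost minimality).** *Let $u$ be a minimizer, written in normal coordinates at $p$. If $w$ has the trace of $u$ on $\partial B_r$, then, with Euclidean integrals,*
$$
\operatorname{Dir}(u,B_r)\le(1+Cr)\operatorname{Dir}(w,B_r)+\frac Cr\int_{B_r}|u|^2. \tag{4.1}
$$

*Proof.* For any map $h$ on $B_r$, the inequality $2|h||Dh|\le r|Dh|^2+r^{-1}|h|^2$ gives
$$
|\operatorname{Jac}(h)-\operatorname{Dir}(h)|\le C\int_{B_r}\big(r|Dh|^2+r^{-1}|h|^2\big).
$$
Use this on both sides of $\operatorname{Jac}(u)\le\operatorname{Jac}(w)$. Since $|w|-|u|\in W^{1,2}_0(B_r)$, the scalar Poincaré inequality gives $\int|w|^2\le2\int|u|^2+Cr^2(\operatorname{Dir}(u)+\operatorname{Dir}(w))$. Absorbing $Cr\operatorname{Dir}(u)$ on the left yields (4.1). ∎

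*Proof of Theorem 1.3.* In normal coordinates at $p$, set
$$
e(r)=\operatorname{Dir}(u,B_r),\qquad f(r)=r^{-3/2}\int_{B_r}|u|^2,\qquad\gamma=m-2+2\alpha\le m-\tfrac32 .
$$
For almost every $r$, Lemma 4.1 provides a competitor with $\gamma\operatorname{Dir}(w,B_r)\le re'(r)$. So (4.1) gives
$$
re'\ge\gamma e-Cre-Cr^{1/2}f .
$$
The divergence theorem for the field $|u|^2x$ and the Cauchy–Schwarz inequality give
$$
rf'\ge(m-\tfrac32)f-2r^{1/4}\sqrt{ef}.
$$
Adding, we find $r(e+f)'\ge(\gamma-Cr^{1/4})(e+f)$. Hence $e(\rho)\le C(\rho/r)^\gamma(e(r)+f(r))$ for $\rho\le r$. This holds at every center, so Morrey's lemma yields
$$
r^{2\alpha}[u]^2_{C^{0,\alpha}(\mathbf B_{r/4}(p))}\le Cr^{-m}\int_{\mathbf B_r(p)}\big(r^2|Du|^2+|u|^2\big). \tag{4.2}
$$
This proves the theorem. ∎

## 5. First variations and the frequency function

In this section $u$ is a minimizer and $L=L(u)$.

### 5.1. Outer and inner variations

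**Lemma 5.1.** *If the function $\psi$ and the tangent field $Y$ are Lipschitz and compactly supported, then*
$$
\int\psi L+\langle\nabla_{\operatorname{grad}\psi}u,u\rangle=0, \tag{5.1}
$$
$$
\Big|\int L\operatorname{div}Y-2\langle\nabla u,\nabla u\circ\nabla^\Sigma Y\rangle\Big|\le C\int|Y|\big(|u||\nabla u|+|u|^2\big). \tag{5.2}
$$
*In the flat case $C=0$.*

*Proof.* For (5.1), differentiate $\operatorname{Jac}((1+t\psi)u)$ at $t=0$.

For (5.2) we may assume, by approximation, that $Y$ is $C^2$. Let $\Phi_t$ be its flow, and set $M_t=\mathrm{Id}+t\omega(Y)$ and $u_t=M_t(u\circ\Phi_t)$. Then
$$
\nabla u_t=M_t\,\Phi_t^*(\nabla u)+\big(\mathrm dM_t+\omega M_t-M_t\Phi_t^*\omega\big)(u\circ\Phi_t).
$$
By Cartan's formula, the coefficient of $u\circ\Phi_t$ is $t\big([\omega,\omega(Y)]-\mathrm d\omega(Y,\cdot)\big)+o(t)$. This is $tO(|Y|)+o(t)$, uniformly in the base point. Moreover $M_t$ is orthogonal up to $O(t^2)$, and $V$ is $C^1$. Therefore
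$$
\operatorname{Jac}(u_t)=\int\Big(|\Phi_t^*(\nabla u)|^2-V(u,u)\circ\Phi_t\Big)+t\,O\Big(\int|Y|\big(|u||\nabla u|+|u|^2\big)\Big)+o(t).
$$
After a change of variables by $\Phi_t$, the first integral equals
$$
\operatorname{Jac}(u)-t\int\big(L\operatorname{div}Y-2\langle\nabla u,\nabla u\circ\nabla^\Sigma Y\rangle\big)+o(t).
$$
Minimality, for both signs of $t$, gives (5.2). ∎

### 5.2. Almost monotonicity

Let $p$ belong to $\operatorname{spt}u$, the closure in $U$ of $\{|u|>0\}$. With $\psi=\frac12(r^2-\mathbf d^2)_+$, define
$$
\mathbf H_p(r)=\int_{\mathbf B_r(p)}|u|^2,\qquad \mathbf D_p(r)=\int\psi L,\qquad \mathbf G_p(r)=\int_{\mathbf B_r(p)}|\nabla_Xu|^2 .
$$
Since $p\in\operatorname{spt}u$, the solid integral $\mathbf H_p(r)$ is positive for every $r$. The *frequency* is $\mathbf I_p=\mathbf D_p/\mathbf H_p$. We drop the subscript when $p$ is fixed.

On $\mathbf B_r(p)$ we have $\operatorname{grad}\psi=-X$, so (5.1) says exactly that $\mathbf D=\int_{\mathbf B_r}\langle\nabla_Xu,u\rangle$. Hence
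$$
\mathbf W:=\frac{\mathbf G}{\mathbf H}-\mathbf I^2=\frac1{\mathbf H}\int_{\mathbf B_r}|\nabla_Xu-\mathbf I(r)u|^2\ge0. \tag{5.3}
$$
Also $\int\psi|\nabla u|^2=\mathbf D+O(r^2\mathbf H)$. In particular $\mathbf I\ge-Cr^2\ge-\frac12$ if $r_0$ is small.

**Theorem 5.2.** *For almost every $r<r_0$,*
$$
\frac{r\mathbf H'}{\mathbf H}=m+2\mathbf I+O(r^2),\qquad r\mathbf I'=2\mathbf W+O\big(r^2(1+\mathbf I)\big). \tag{5.4}
$$
*Consequently $\mathbf J_p(r)=\exp(Cr^2)(1+\mathbf I_p(r))$ is nondecreasing for a suitable $C$, and $I_0(p)=\lim_{r\downarrow0}\mathbf I_p(r)$ exists in $[0,\infty)$. In the flat case (5.4) has no error terms and holds without restriction to small radii.*

*Proof.* The functions $\mathbf H$ and $\mathbf D$ are absolutely continuous. By (2.1),
$$
r\mathbf H'=\int_{\mathbf B_r}\operatorname{div}(|u|^2X)=m\mathbf H+2\mathbf D+O(r^2\mathbf H).
$$
Now use (5.2) with $Y=\psi X$. On $\mathbf B_r$ we have $\nabla^\Sigma Y=\psi\,\mathrm{Id}-X\otimes X+O(r^2\psi)$. Since $r|u||\nabla u|\le r^2|\nabla u|^2+|u|^2$, all errors are bounded by $C\int\psi(r^2|\nabla u|^2+|u|^2)\le Cr^2(\mathbf D+\mathbf H)$. Thus
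$$
\int_{\mathbf B_r}\mathbf d^2L=(m-2)\mathbf D+2\mathbf G+O\big(r^2(\mathbf D+\mathbf H)\big). \tag{5.5}
$$
Differentiating the weight in $\mathbf D$ gives
$$
r\mathbf D'=r^2\int_{\mathbf B_r}L=2\mathbf D+\int_{\mathbf B_r}\mathbf d^2L=m\mathbf D+2\mathbf G+O\big(r^2(\mathbf D+\mathbf H)\big).
$$
The quotient rule finishes the proof. ∎

**Corollary 5.3.** *Let $x_j\to p$ in $\operatorname{spt}u$ with $\liminf_j I_0(x_j)\ge\mu:=I_0(p)$, and let $r_j\downarrow0$. Then*
$$
\frac{\mathbf H_{x_j}(ar_j)}{\mathbf H_{x_j}(r_j)}\longrightarrow a^{m+2\mu}\qquad\text{for every }a>0. \tag{5.6}
$$
*Moreover, for small $r$ and a constant depending on $u$ and $p$,*
$$
r^2\int_{\mathbf B_r(p)}|Du|^2\le C\,\mathbf H_p(r). \tag{5.7}
$$

*Proof.* For fixed $\rho$ and all $r\le\rho$ we have $1+I_0(x_j)\le\mathbf J_{x_j}(r)\le\mathbf J_{x_j}(\rho)$. The last term tends to $\mathbf J_p(\rho)$, which is close to $1+\mu$ when $\rho$ is small. So $\mathbf I_{x_j}\to\mu$ uniformly on $(0,(1+a)r_j]$. Integrating the first identity in (5.4) gives (5.6).

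The weight in $\mathbf D_p(2r)$ is at least $r^2$ on $\mathbf B_r(p)$. Hence the left side of (5.7) is at most $C(1+\mathbf I_p(2r))\mathbf H_p(2r)$. Now use the boundedness of $\mathbf I_p$ and (5.6) with $x_j=p$. ∎

## 6. Blow-up on the top stratum

**Lemma 6.1.** *If $u$ is a minimizer, then $\zeta=\boldsymbol\eta\circ u$ is a classical Jacobi field, and $u-\zeta$ is a minimizer with the same singular set as $u$.*

*Proof.* The variations $u+t\phi$, with $\phi$ single-valued and compactly supported, give $\int\langle\nabla\zeta,\nabla\phi\rangle-V(\zeta,\phi)=0$. By linear elliptic regularity, $\zeta$ is a classical Jacobi field.

If $w$ has the trace of $u-\zeta$ on a subdomain, then $\boldsymbol\eta\circ w$ has zero trace. The cross term in $\operatorname{Jac}(w+\zeta)$ therefore vanishes, and $\operatorname{Jac}(w+\zeta)=\operatorname{Jac}(w)+Q\operatorname{Jac}(\zeta)$. So $u-\zeta$ is a minimizer. The last assertion follows from the linearity of the Jacobi equation. ∎

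Assume from now on that $\boldsymbol\eta\circ u=0$. The singular points at which all sheets meet form the set
$$
Z=\{p\in\operatorname{spt}u:\ u(p)=Q[\![0]\!]\}.
$$
For $p\in Z$, identify $T_p\Sigma$ with $\mathbb R^m$ and define
$$
u_r(z)=\big(r^{-m}\mathbf H_p(r)\big)^{-1/2}\,u(\exp_p rz).
$$

**Theorem 6.2 (Blow-up).** *Let $p\in Z$, $\mu=I_0(p)$ and $r_j\downarrow0$. Along a subsequence, $u_{r_j}$ converges locally uniformly to a map $v\in W^{1,2}_{\rm loc}(\mathbb R^m,\mathcal A_Q)$ such that:*

* *(a) $v(0)=Q[\![0]\!]$, $\boldsymbol\eta\circ v=0$ and $\|v\|_{L^2(B_1)}=1$;*
* *(b) $v$ is a Dir-minimizer;*
* *(c) $v$ is $\mu$-homogeneous;*
* *(d) $D_yv=0$ whenever $y=\lim_j r_j^{-1}\exp_p^{-1}(x_j)$ for points $x_j\in Z$ with $\liminf_jI_0(x_j)\ge\mu$.*

*Proof. Step 1: convergence.* By (5.6) and (5.7), the maps $u_{r_j}$ are bounded in $W^{1,2}$ on each ball. By (4.2) they are locally equi-Hölder, and they vanish at the origin. The Arzelà–Ascoli theorem and (P2) give a limit satisfying (a).

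*Step 2: minimality.* Let $w\in W^{1,2}_{\rm loc}$ agree with $v$ outside $B_R$. Divide $B_{2R}\setminus B_R$ into $n$ concentric annuli. Along a subsequence, one of them, say $B_\rho\setminus B_{\rho'}$, carries at most $K/n$ of the integral of $|Du_{r_j}|^2+|Dv|^2$, with $K$ independent of $j$ and $n$.

Take a cutoff $\chi$ equal to $1$ on $B_{\rho'}$ and supported in $B_\rho$, and set $w_j=\Psi(u_{r_j},w,\chi)$. After rescaling, the errors in (4.1) are $O(r_j)$. Since $\mathcal G(u_{r_j},w)\to0$ uniformly on the annulus, (2.3) gives
$$
\operatorname{Dir}(v,B_\rho)\le\liminf_j\operatorname{Dir}(u_{r_j},B_\rho)\le\liminf_j\operatorname{Dir}(w_j,B_\rho)\le\operatorname{Dir}(w,B_\rho)+\frac{CK}n .
$$
Cancel the common energy outside $B_R$ and let $n\to\infty$. This proves (b).

*Step 3: homogeneity and invariance.* Let $x_j$ and $y$ be as in (d). The rescaled metrics converge to the Euclidean one, so $\mathbf H_{x_j}(ar_j)/\mathbf H_p(r_j)\to\int_{B_a(y)}|v|^2$. By (5.6),
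$$
\int_{B_a(y)}|v|^2=c\,a^{m+2\mu}\qquad\text{for all }a>0,
$$
and $c>0$ by (a). The flat case of (5.4), applied to $v$ at $y$, gives first $\mathbf I\equiv\mu$ and then $\mathbf W=0$. By (5.3),
$$
Dv^\ell(z)(z-y)=\mu\,v^\ell(z)\qquad\text{for every $\ell$ and almost every }z.
$$
The choice $x_j=p$ gives the same identity with $y=0$. Integrating that identity along rays, using (P3), proves (c). Subtracting the two identities proves (d). ∎

**Lemma 6.3.** *No map with properties (a) and (b) satisfies $D_yv=0$ for $m-1$ linearly independent vectors $y$.*

*Proof.* Such a map depends only on $t=\langle z,\nu\rangle$ for some unit vector $\nu$. Take any selection $v^1(t),\dots,v^Q(t)$ on $[-1,1]$. Varying one sheet at a time shows that each $v^\ell(\langle z,\nu\rangle)$ is harmonic in $B_1$. Since $v(0)=Q[\![0]\!]$, we get $v^\ell(t)=a_\ell t$.

Exchanging two sheets on $\{t<0\}$ produces another selection, which must also be linear. So all $a_\ell$ are equal. Their average is zero, so $v$ vanishes on $B_1$, contrary to (a). ∎

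## 7. Conclusion: proof of Theorem 1.5

If $m\ge3$, fix $s>m-2$ and call a set *negligible* when it is $\mathcal H^s$-null. If $m=2$, negligible means at most countable.

**Lemma 7.1.** *There is $\delta>0$ with the following property. For every bounded $S\subset\mathbb R^m$ and every $p\in S$ outside a negligible set, there are arbitrarily small radii $r$ and points $x^1,\dots,x^{m-1}\in S\cap\overline B_r(p)$ with*
$$
|(x^1-p)\wedge\dots\wedge(x^{m-1}-p)|\ge(\delta r)^{m-1}. \tag{7.1}
$$

*Proof.* If $m=2$, the set $S$ has at most countably many isolated points. At any other point take $\delta=1$ and $r=|x^1-p|$.

If $m\ge3$, we use the density theorem for the Hausdorff content $\mathcal H^s_\infty$ [Sim83, Theorem 3.6(2)]. It provides $c=c(s)>0$ such that
$$
\limsup_{r\downarrow0}r^{-s}\,\mathcal H^s_\infty\big(S\cap\overline B_r(p)\big)>c\qquad\text{for $\mathcal H^s$-almost every }p\in S .
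$$
The points of $\overline B_r(p)$ within distance $\delta r$ of a plane of dimension at most $m-2$ are covered by $C\delta^{2-m}$ balls of radius $2\delta r$. Their content is thus at most $C\delta^{s+2-m}r^s$, which is less than $cr^s$ for a small $\delta=\delta(m,s)$. At a radius where $S\cap\overline B_r(p)$ has content above $cr^s$, we can therefore choose each $x^i$ at distance at least $\delta r$ from the affine span of $p,x^1,\dots,x^{i-1}$. ∎

**Proposition 7.2.** *The set $Z$ is negligible.*

*Proof.* Suppose not. In the coordinates of $U$, apply Lemma 7.1 to the countably many sets $Z_t=\{x\in Z:I_0(x)>t\}$, $t\in\mathbb Q$. Some $p\in Z$ avoids all their exceptional sets.

Take rationals $t_j<I_0(p)$ converging to $I_0(p)$. Since $p\in Z_{t_j}$, there are radii $r_j\downarrow0$ and points $x^1_j,\dots,x^{m-1}_j\in Z_{t_j}\cap\overline B_{r_j}(p)$ satisfying (7.1). Along a subsequence, the vectors $(x_j^i-p)/r_j$ have linearly independent limits. So do the vectors $r_j^{-1}\exp_p^{-1}(x^i_j)$, because the change of coordinates is $C^1$.

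By Theorem 6.2(d), a blow-up along $r_j$ is invariant in $m-1$ independent directions. This contradicts Lemma 6.3. ∎

*Proof of Theorem 1.5.* The regular set is open by definition. We show by induction on $Q$ that every minimizer has a negligible singular set. This suffices, because $s>m-2$ is arbitrary and countably many neighborhoods $U$ cover $\Omega$.

By Lemma 6.1 we may assume $\boldsymbol\eta\circ u=0$, which settles the case $Q=1$. Points outside $\operatorname{spt}u$ are regular, and $Z$ is negligible. At any remaining point $x$ we have $u(x)\ne Q[\![0]\!]$, so the values of $u(x)$ are not all equal.

By continuity, near $x$ the map $u$ is the superposition of two $W^{1,2}$ maps with fewer sheets, whose values stay in two sets at positive distance from each other. Each is a minimizer, because $\operatorname{Jac}$ is additive under superposition. A point that is regular for both is regular for $u$. By induction, $\operatorname{sing}(u)$ is negligible near $x$. Countably many such neighborhoods cover $\{|u|>0\}$, and the proof is complete. ∎

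## 8. Tangent maps in dimension 2: proof of Theorem 1.6

By Theorem 6.2, it suffices to show that $u_r$ is Cauchy in $L^2(B_1)$ as $r\downarrow0$. We use the Fourier comparison of [DLS11, Chapter 5], as does [Stu19]. Work in normal coordinates at $p$, let $\mu=I_0(p)$, and allow constants to depend on $u$ and $p$. Choose $\varepsilon\in(0,1)$ so that $(\mu,\mu+\varepsilon)$ contains no element of $\Lambda=\frac1{Q!}\mathbb Z$.

*Step 1: comparison.* For almost every $\rho$, the map $\varphi(\theta)=u(\rho e^{i\theta})$ is $W^{1,2}$. Extend a selection on $[0,2\pi]$ to $\mathbb R$ so that translation by $2\pi$ permutes its sheets. Each sheet then has period $2\pi Q!$, so $\varphi^\ell=\sum_{\lambda\in\Lambda}a_{\ell\lambda}e^{i\lambda\theta}$.

The sheets $\sum_\lambda(|x|/\rho)^{|\lambda|}a_{\ell\lambda}e^{i\lambda\theta}$ define a $Q$-valued extension $w$ to $B_\rho$. With $c_\lambda=2\pi\sum_\ell|a_{\ell\lambda}|^2$, Parseval's identity gives
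$$
\int_0^{2\pi}|\varphi|^2=\sum c_\lambda,\qquad\operatorname{Dir}(w,B_\rho)=\sum|\lambda|c_\lambda,\qquad\int_0^{2\pi}|\varphi'|^2=\sum\lambda^2c_\lambda .
$$
Since $(|\lambda|-\mu)(|\lambda|-\mu-\varepsilon)\ge0$ on $\Lambda$, (4.1) and (5.7) imply
$$
(2\mu+\varepsilon)\operatorname{Dir}(u,B_\rho)\le\int_0^{2\pi}\big(|\varphi'|^2+\mu(\mu+\varepsilon)|\varphi|^2\big)+\frac{C\mathbf H(\rho)}\rho. \tag{8.1}
$$

*Step 2: decay of the frequency.* By (5.7), replacing $\mathbf H$, $\mathbf D$, $\mathbf G$ or $\int_{\mathbf B_r}\mathbf d^2L$ by its flat version costs $O(r\mathbf H)$. The flat version of $\mathbf D$ is $\int_0^r\rho\operatorname{Dir}(u,B_\rho)\,d\rho$. Since $|x|^2|Du|^2=|D_Xu|^2+|\partial_\theta u|^2$, formula (5.5) with $m=2$ gives $\int_{B_r}|\partial_\theta u|^2=\mathbf G+O(r\mathbf H)$.

Multiplying (8.1) by $\rho$ and integrating over $(0,r)$, we obtain $(2\mu+\varepsilon)\mathbf D\le\mathbf G+\mu(\mu+\varepsilon)\mathbf H+Cr\mathbf H$. With $h=\mathbf I-\mu$, this reads
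$$
\mathbf W\ge h(\varepsilon-h)-Cr .
$$
By Theorem 5.2, $h\to0$ and $h\ge-Cr^2$. So (5.4) gives $rh'\ge\varepsilon h-Cr$ for small $r$, that is, $(r^{-\varepsilon}h)'\ge-Cr^{-\varepsilon}$. Integrating from $r$ to a fixed radius yields $h\le Cr^\varepsilon$. By (5.4) again,
$$
\int_0^r\mathbf W(\rho)\,\frac{d\rho}\rho\le Cr^\varepsilon .
$$

*Step 3: convergence.* Along almost every ray, (P3) and the first identity in (5.4) give
$$
\rho\,\partial_\rho u_\rho(z)=\big(\rho^{-2}\mathbf H(\rho)\big)^{-1/2}\big(\nabla_Xu-\mathbf I(\rho)u+O(\rho|u|)\big)(\rho z).
$$
For $r/2\le r'\le r$, formula (5.3) and the inequalities of Minkowski and Cauchy–Schwarz then yield
$$
\|\mathcal G(u_r,u_{r'})\|_{L^2(B_1)}\le C\int_{r/2}^r\big(\mathbf W^{1/2}+\rho\big)\frac{d\rho}\rho\le Cr^{\varepsilon/2}.
$$
These bounds are summable over dyadic radii, so $u_r$ is Cauchy. ∎
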